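\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Noncommutative bordered LSFT]{Noncommutative Bordered Legendrian Rational Symplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
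We attach a curved differential graded category over $\Z$ to every Legendrian tangle, and prove that cutting a tangle along a vertical line expresses its category as a pushout. For a knot this is a Seifert--van Kampen theorem for Ng's full noncommutative LSFT algebra. Such a theorem was previously known for the commutative quotient, modulo $2$, and for knots with simple fronts. We also prove that the bordered categories are invariants of tangles. It follows that the LSFT algebra is invariant under all Legendrian isotopies, as conjectured by Ng.
\end{abstract}

\maketitle

\section{Introduction}

Give $\R^3$ the contact structure $\ker(dz-y\,dx)$, and write $\Pi$ for the Lagrangian projection to the $xy$-plane.

The Chekanov--Eliashberg differential graded algebra (DGA) of a Legendrian knot $\Lambda$ counts disks with one positive corner \cite{Chekanov,egh}. Ng's Legendrian Rational Symplectic Field Theory (LSFT) counts disks with any number of positive corners \cite{ng}. The result is a noncommutative \emph{curved} DGA $\A_{SFT}(\Lambda)$ over $\Z$, which is complete with respect to the number of positive corners. Chen \cite{chen} extended it to links by working with composable words.

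Sivek \cite{sivek} proved that cutting a front along a vertical line expresses the Chekanov--Eliashberg DGA as a pushout; see \cite{su} for general tangles. Wlodek \cite{wlodek} proved the analogous theorem for LSFT under four restrictions: the algebra is replaced by its commutative quotient, the coefficients are $\Z_2$, the Legendrian is a knot, and its front is simple. In that construction the algebra of each half depends on how the other half joins the endpoints, and its invariance is not addressed. It is remarked in \cite{wlodek} that the noncommutative versions of the algebras do not form a pushout.

Here we remove all four restrictions. To a tangle $T$ we attach a curved dg category $\A(T)$, whose objects are the endpoints of $T$ and any further marked points. It depends on nothing outside $T$. To a dividing line $M$ we attach the category $\A(M)$ generated by one matrix $\alpha$ with zero diagonal, subject to $d\alpha+\alpha^2+F=0$, where $F$ is the curvature.

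\begin{Th}\label{thm:main}
Let $T$ be a generic Legendrian tangle, for example a Legendrian link, and let a generic vertical line $M$ cut it into $T^L$ and $T^R$. Then
\[\begin{tikzcd}
\A(M) \arrow[r,"\ell"] \arrow[d,"r"'] & \A(T^L) \arrow[d,"L"] \\
\A(T^R) \arrow[r,"R"] & \A(T)
\end{tikzcd}\]
is a pushout square of complete curved dg categories over $\Z$. If $T$ is a knot $\Lambda$, the endomorphism algebra of any object of $\A(\Lambda)$ is isomorphic to $\A_{SFT}(\Lambda)$, based at that point.
\end{Th}

For knots we deduce a pushout square of curved DGAs whose last corner is $\A_{SFT}(\Lambda)$ itself (Corollary~\ref{cor:knots}). The theorem of \cite{wlodek} follows by abelianizing and reducing modulo $2$. In contrast with \cite{wlodek}, the variable $t$ belongs to all four of our algebras. Completeness cannot be dropped from Theorem~\ref{thm:main} (Section~\ref{ex:nested}), and the square is also a homotopy pushout, in the sense of Proposition~\ref{prop:cyl}.

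Theorem~\ref{thm:main} lets us treat Reidemeister moves locally. In the next statement, a \emph{collapse} is the projection from an algebraic stabilization, up to isomorphism and gauge change.

\begin{Th}\label{thm:inv}
If two generic marked tangles are Legendrian isotopic relative to a neighborhood of their boundary, then their categories are joined by a finite zigzag of isomorphisms and collapses that commute with the boundary morphisms, together with gauge changes and grading shifts at interior marked points.
\end{Th}

Ng proved that the equivalence class of $\A_{SFT}(\Lambda)$ is invariant under \emph{restricted} Legendrian isotopies, and conjectured that the restriction can be removed \cite[Theorem 1.2 and the paragraph after it]{ng}. The proof of Theorem~\ref{thm:inv} confirms this.

\begin{Cor}\label{cor:ng}
Legendrian isotopic knots have LSFT algebras that are equivalent in the sense of \cite{ng}.
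\end{Cor}

Several ingredients come from earlier work. The generators for half-disks on both sides of $M$ are from \cite{wlodek}, following \cite{sivek}, and the use of several objects is from \cite{chen}. The matrix attached to a crossing is K\'alm\'an's path matrix \cite{kalman}, and the Gaussian elimination at a cusp is familiar from Morse complex sequences \cite{henry}. The form of Theorem~\ref{thm:inv} is modeled on \cite{abs}, and Lemma~\ref{lem:collapse} is a curved version of Chekanov's argument for the second Reidemeister move \cite{Chekanov}. We make no claim about the $L_\infty$ structure of \cite{nglinfty}.

Section~\ref{sec:review} fixes the algebraic language and reviews LSFT and its commutative bordered version. Section~\ref{sec:bordered} constructs the bordered categories and proves Theorem~\ref{thm:main}. Invariance is proved in Section~\ref{sec:inv}, and Section~\ref{sec:ex} contains two examples.

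\section{Legendrian Rational Symplectic Field Theory}\label{sec:review}

\subsection{Curved dg categories}

Composition is written from left to right, like concatenation of paths. A \emph{complete category} is a small $\Z$-linear, $\Z$-graded category with a filtration $\F^0\supset\F^1\supset\cdots$ such that $\F^0$ is everything, $\F^k\F^l\subset\F^{k+l}$, and the morphism groups are complete and Hausdorff in each degree. All functors preserve degree and filtration, and free generation is meant in the completed sense.

\begin{Def}
A \emph{(complete) curved dg category} is a complete category with a filtration-preserving derivation $d$ of degree $-1$ and elements $F_i\in\F^1\End(i)$ of degree $-2$, such that $dF_i=0$ and
\[ d^2x=[F,x]:=F_ix-xF_j \qquad\text{for all } x\colon i\to j. \]
A \emph{morphism} is a functor that commutes with $d$ and preserves $F$. A \emph{curved DGA} is a curved dg category with one object.
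\end{Def}

We use three operations on such a category $\A$.
\begin{itemize}
\item The \emph{gauge change} $\A_\theta$ by elements $\theta_i\in\F^1\End(i)$ of degree $-1$ has $d_\theta=d+[\theta,\cdot\,]$ and $F_\theta=F+d\theta+\theta^2$. Commutators are graded.
\item The \emph{shift} by integers $\mu_i$ gives $x\colon i\to j$ the degree $|x|+\mu_i-\mu_j$ and the differential $(-1)^{\mu_i}dx$.
\item A \emph{stabilization} freely adjoins finitely many pairs $U,W$ with $dU=W$ and $dW=[F,U]$. The two members of a pair both have filtration level $0$ or both have level $1$.
\end{itemize}
A morphism $\pi\colon\B\to\A$ is a \emph{collapse} if there are a gauge change $\theta$ with $\pi\theta=0$ and an isomorphism $\varphi$ from a stabilization of $\A$ to $\B_\theta$, such that $\pi\varphi$ fixes $\A$ and kills the new generators.

\subsection{The LSFT algebra}\label{subsec:lsft}

Let $\Lambda$ be an oriented knot with a base point. Each Reeb chord gives a variable $p$, the jump from its bottom to its top, and a variable $q$, the reverse jump. The loop around $\Lambda$ is called $t$. Words in these variables are the homotopy classes of based broken closed strings, and $\A_{SFT}(\Lambda)$ is their span, completed with respect to the number of $p$'s. It is graded by rotation numbers, with $|p|+|q|=-1$ and $|t|=-2\operatorname{rot}(\Lambda)$.

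At each crossing give the sign $-1$ to the two quadrants on one side of the overstrand. (The choice of side is immaterial, and one may use the understrands instead; see the proof of Proposition~\ref{prop:compare}.) For an immersed disk $D$ with convex corners, let $\tilde\varepsilon(D)$ be the product of the signs of its corners. If a corner is marked, let $w$ be the rest of the boundary word, and let $\varepsilon'=\pm1$ record whether $w$ sets off along the orientation of $\Lambda$. Then $d=d_{SFT}+\delta$, where
\begin{equation}\label{eq:ng}
d_{SFT}\,q=\sum_{p\text{ marked}}\varepsilon'\tilde\varepsilon(D)\,w,\qquad
d_{SFT}\,p=-\sum_{q\text{ marked}}\varepsilon'\tilde\varepsilon(D)\,w,\qquad d_{SFT}\,t=0.
\end{equation}
To compute the string differential $\delta$, represent a word by a string that turns left at every jump. Insert $-\varepsilon'qp$ at each passage through the top of a chord and $\varepsilon'pq$ at each passage through the bottom, with Koszul signs, where $\varepsilon'$ now compares the direction of passage with the orientation. Sign conventions vary between \cite{ng} and \cite{nglinfty}; the sign of $\delta$ relative to $d_{SFT}$ is the one required for $d^2=[F,\cdot\,]$.

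Two such algebras are \emph{equivalent} \cite[Section 2.2]{ng} if they are related by finitely many of the following operations and their inverses: gauge change; stabilization by one pair of $q$'s and the dual pair of $p$'s; and elementary automorphisms. An elementary automorphism either multiplies the $p$'s and $q$'s by signs and by powers of $t$ on each side, or changes a single generator in one of these ways:
\begin{itemize}
\item it adds to $q$ terms that do not involve $q$ or lie in $\F^1$;
\item it adds to $p$ terms that do not involve $p$ or lie in $\F^2$;
\item it adds to $t$ terms that lie in $\F^1$.
\end{itemize}

\subsection{The commutative bordered algebras}

Suppose a simple front of a knot meets $M$ in points $1,\dots,n$, numbered from the top. The commutative $\Z_2$-algebra $\A^M_{SFT}$ of \cite{wlodek} has generators $\alpha^L_{ij},\alpha^R_{ij}$ for $i<j$, and a generator $\beta_e$ for each arc $e$ into which $M$ cuts the knot. Put $\alpha_{ij}=\alpha^L_{ij}$, $\alpha_{ji}=\alpha^R_{ij}$ and $\alpha_{ii}=0$. For $i\ne j$, and for an arc $e$ from $i$ to $j$, the differential reads
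\begin{equation}\label{eq:wlodek}
d\alpha_{ij}=(\Gamma_i+\Gamma_j)\alpha_{ij}+(\alpha^2)_{ij},\qquad
d\beta_e=\beta_e^2+(\alpha^2)_{ii}+(\alpha^2)_{jj}.
\end{equation}
Here $\Gamma_i$ is the sum of the $\beta$'s along the knot from $1$ to $i$, starting on the right.

The algebra $\A^L_{SFT}$ is generated by $t^{\pm1}$, the $p$'s and $q$'s of the left half, the $\alpha^R_{ij}$, and the $\beta_e$ of the right arcs. On $t$, $p$ and $q$ its differential counts disks and insertions of $pq$ and $\beta$. On the other generators it is \eqref{eq:wlodek}, with each missing $\alpha$ replaced by a count of half-disks and each missing $\beta_e$ by the sum of the $pq$ along $e$. The algebra $\A^R_{SFT}$ is analogous but has no $t$.

\section{Noncommutative bordered LSFT}\label{sec:bordered}

In this section we define the bordered categories and prove Theorem~\ref{thm:main}. The identity $d^2=[F,\cdot\,]$ is checked directly for elementary tangles, and then follows in general by gluing.

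A \emph{tangle} is a compact Legendrian $1$-manifold $T$ properly embedded in a slab $x_-\le x\le x_+$. The lines $M^\pm=\{x=x_\pm\}$ in the $xy$-plane are its \emph{walls}. The crossings and vertical tangencies of $\Pi(T)$ are its \emph{special points}. A vertical line is \emph{generic} if it contains no special point and the points of $T$ over it have distinct $z$-coordinates.

We assume that $T$ is generic in the following sense. The crossings are transverse double points with no vertical branch, the vertical tangencies are nondegenerate, and the special points have distinct $x$-coordinates. The walls, and all but finitely many other vertical lines, are generic. An arbitrary front may also be treated through its resolution \cite{ngres}.

A \emph{marking} is a finite set $V\subset T$ that lies over generic lines, contains $\partial T$, and meets every component. When $T$ is cut along $M$, we require $V$ to contain the points over $M$.

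\subsection{The middle algebra}

Let $1,\dots,n$ be the points of $T$ over a generic line $M$.

\begin{Def}
The complete category $\A(M)$ has objects $1,\dots,n$ and is freely generated by arrows $\alpha_{ij}\colon i\to j$ of degree $-1$, for $i\neq j$. The filtration counts the $\alpha_{ij}$ with $z(i)<z(j)$. Let $\alpha$ be the matrix of these arrows, with zero diagonal. The derivation $d$ and the diagonal matrix $F$ are defined by
\begin{equation}\label{eq:flat}
d\alpha+\alpha^2+F=0.
\end{equation}
\end{Def}

\begin{Lemma}
$\A(M)$ is a curved dg category.
\end{Lemma}

\begin{proof}
If $z(i)\le z(j)$, then each product $\alpha_{ik}\alpha_{kj}$ lies in $\F^1$. So $d$ preserves the filtration and $F\in\F^1$. Next,
\[ d^2\alpha=(\alpha^2+F)\alpha-\alpha(\alpha^2+F)-dF=[F,\alpha]-dF. \]
The diagonal of this equation gives $dF=0$, and then $d^2\alpha=[F,\alpha]$.
\end{proof}

\subsection{The algebra of a tangle}

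\subsubsection{Generators}
A \emph{letter} is one of the following jumps between points of $T$.
\begin{itemize}
\item At each crossing, the jump $u$ from the descending branch (the one of smaller slope) to the ascending branch, of degree $0$, and the reverse jump $v$, of degree $-1$.
\item On the left wall, a jump $\alpha^-_{ij}$ from $i$ to $j$ whenever $y(i)>y(j)$, of degree $-1$.
\item On the right wall, a jump $\alpha^+_{ij}$ from $i$ to $j$ whenever $y(i)<y(j)$, of degree $-1$.
\end{itemize}
The \emph{action} of a letter is the change in $z$ along it, and a letter is \emph{positive} if its action is. At a crossing, the positive letter is Ng's $p$ and the other is $q$.

A \emph{string} is a concatenation of letters and of paths in $T$, with the paths taken up to homotopy. Its action $\act$ is the total action of its letters. Its degree is the total degree of its letters, with a further contribution of $-1$ for each counterclockwise passage through a vertical tangency and $+1$ for each clockwise one. Thus the degree is minus the net number of times the tangent line turns through the vertical, if it turns counterclockwise at each letter.

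\begin{Def}
The complete category $\A(T)=\A(T,V)$ has object set $V$. It is spanned by the strings with ends in $V$, and is filtered and completed by the number of positive letters.
\end{Def}

It is freely generated by the arcs into which $V$ cuts $T$, which are invertible, and by one string $\gamma s\gamma'$ for each letter $s$, where $\gamma$ and $\gamma'$ are paths joining $s$ to $V$. There are finitely many letters, so for each $k$ all strings of sufficiently large action lie in $\F^k$.

\subsubsection{String differential}
Near a crossing, let $a$ and $b$ be short paths from left to right along the descending and the ascending branch. The counterclockwise boundary of a quadrant is a string between ends of $a$ and $b$. It contains $u$ for the top and bottom quadrants, and $v$ for the left and right ones. If we write $u$ and $v$ also for the top and left strings, then the bottom and right strings are
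\[ u'=a^{-1}ub^{-1},\qquad v'=b^{-1}va. \]

\begin{Def}
Let $\delta$ be the derivation that vanishes on wall letters and on paths avoiding the crossings, and that satisfies
\begin{equation}\label{eq:delta}
\delta a=uv',\qquad \delta b=-vu,\qquad \delta u=\delta v=0
\end{equation}
at each crossing.
\end{Def}

This prescribes $\delta$ on free generators for a larger marking, so it is well defined. The Leibniz rule gives $\delta u'=\delta v'=0$. Hence $\delta$ acts on a string that turns left at every crossing jump by inserting $\sigma uv$ at each passage along a descending branch and $-\sigma vu$ at each passage along an ascending branch. Here and below, $\sigma=+1$ for motion to the right and $\sigma=-1$ for motion to the left.

\subsubsection{SFT differential and curvature}
A \emph{disk} is an orientation-preserving immersion $D$ of a polygon into the strip between the walls, up to reparametrization, with boundary on $\Pi(T)\cup M^-\cup M^+$. Each corner must fill one quadrant at a crossing or lie at an endpoint of $\Pi(T)$. The boundary of $D$ is a closed string, in which each side on a wall is read as one letter. Put
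\[ \varepsilon(D)=(-1)^{\#\{\text{corners in bottom quadrants}\}+\#\{\text{clockwise passages through vertical tangencies}\}}. \]

\begin{Lemma}\label{lem:area}
The boundary of a disk has degree $-2$, and its action is the area of the disk. These areas have a positive lower bound. For each $k$, only finitely many disks have at most $k$ positive letters.
\end{Lemma}

\begin{proof}
The tangent vector of the boundary makes one full turn, which gives the degree. The area is $-\oint y\,dx$. Since $y\,dx=dz$ along $T$ and $dx=0$ along the walls, this is the sum of the jumps in $z$. Triangulate the bounded regions cut out by $\Pi(T)$ and the walls. Every disk is tiled by copies of these finitely many triangles. This gives the lower bound, and shows that there are only finitely many disks of bounded area. A bound on the number of positive letters bounds the area.
\end{proof}

For a letter $s$ and a point $i\in V$, define
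\begin{equation}\label{eq:sums}
\frac{\partial h}{\partial s}=\sum\sigma\,\varepsilon(D)\,w,\qquad F_i=-\sum\varepsilon(D)\,w.
\end{equation}
The first sum is the cyclic derivative of the Hamiltonian. It runs over disks with a marked occurrence of $s$; the string $w$ is the rest of the boundary, and $\sigma$ is the direction in which $w$ sets off. The second sum runs over disks with a marked boundary point at $i$, and $w$ is the whole boundary read from that point.

Complete the wall letters to matrices $A^-$ and $A^+$ with zero diagonal by setting, for each wall letter $\alpha^\pm_{ij}$,
\[ A^\pm_{ij}=\alpha^\pm_{ij},\qquad A^\pm_{ji}=\mp\frac{\partial h}{\partial\alpha^\pm_{ij}}=\sum\varepsilon(D)\,w. \]

\begin{Def}
Let $d=d_{SFT}+\delta$, where $d_{SFT}$ is the derivation that vanishes on paths and satisfies
\[ d_{SFT}\,u=\frac{\partial h}{\partial v},\qquad d_{SFT}\,v=-\frac{\partial h}{\partial u},\qquad d_{SFT}\,\alpha^\pm_{ij}=-\big((A^\pm)^2\big)_{ij}. \]
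\end{Def}

By Lemma~\ref{lem:area} all these sums converge, $d$ has degree $-1$, and $F_i\in\F^1$. Neither $d$ nor the substitution $\alpha\mapsto A^\pm$ lowers the action of a letter, so both preserve the filtration. A boundary point of a disk lying at $i\in\partial T$ is the start or the end of a wall letter, so $F_i=-((A^\pm)^2)_{ii}$. Thus $\alpha\mapsto A^\pm$ defines functors $\A(M^\pm)\to\A(T)$ that preserve $F$. We call them the \emph{boundary morphisms}, a name justified by the following theorem.

\begin{Th}\label{thm:curved}
For every marked tangle, $\A(T)$ is a curved dg category, and
\[ dA^\pm+(A^\pm)^2+F=0. \]
\end{Th}

Until this is proved, call a marked tangle \emph{good} if it satisfies the theorem.

\subsection{Elementary tangles}

A tangle is \emph{elementary} if it has at most one special point and $V=\partial T$. If there is no special point, the disks are rectangles. After identifying the two ends of each strand we get $A^-=A^+$ and $\A(T)=\A(M)$, so $T$ is good.

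Suppose there is one special point, on the line $x=x_*$. Between this line and either wall, the function $x$ is a submersion on any disk and on its boundary. The part of the disk there is therefore a union of strips, each bounded by two strands and running from the wall to $x_*$. Each strip is attached to exactly one component of the preimage of $\{x=x_*\}$. The disk is connected, so there is only one such component. It is a point or an embedded vertical segment, and the disk is determined by its germ along it. This gives the lists of disks in the next two proofs.

\begin{Lemma}\label{lem:crossing}
An elementary tangle with a crossing is good.
\end{Lemma}

\begin{proof}
Number the strands from the top of the left wall, and use these labels on both walls. Let $a$ and $b$ be the crossing strands $k$ and $k+1$. Let $g$ be the matrix whose diagonal entries are the strands, traversed from left to right, and whose only other nonzero entry is $g_{k,k+1}=u$. It is block diagonal, with one block of size two:
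\[ \begin{pmatrix}a&u\\0&b\end{pmatrix},\qquad\text{with inverse}\qquad\begin{pmatrix}a^{-1}&-u'\\0&b^{-1}\end{pmatrix}. \]

The disks are the two triangles with corners $v$ and $v'$, and strips from wall to wall. The upper side of a strip lies in a block $I$ and its lower side in a lower block $J$. With their signs, the possible lower sides are the entries of $g_J$, and the possible upper sides are the entries of $g_I^{-1}$. Hence
\begin{equation}\label{eq:crossA}
A^-_{k+1,k}=v,\quad A^+_{k+1,k}=v',\quad A^-_{JI}=g_J\,\alpha^+_{JI}\,g_I^{-1},\quad A^+_{IJ}=g_I^{-1}\alpha^-_{IJ}\,g_J.
\end{equation}
The triangles give $du=a\alpha^+_{k,k+1}-\alpha^-_{k,k+1}b$. Together with \eqref{eq:delta}, \eqref{eq:crossA} and $bv'=va$, this says entry by entry that
\begin{equation}\label{eq:dg}
dg=gA^+-A^-g.
\end{equation}
A strip with a marked corner $u$ has $\sigma=\varepsilon=1$ if the corner is in the top quadrant, and $\sigma=\varepsilon=-1$ if it is in the bottom quadrant. So
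\begin{equation}\label{eq:dv}
dv=-\sum_{i<k}A^-_{k+1,i}\,\alpha^-_{ik}-\sum_{j>k+1}\alpha^-_{k+1,j}\,A^-_{jk}=-\big((A^-)^2\big)_{k+1,k}.
\end{equation}

Put $N^\pm=dA^\pm+(A^\pm)^2+F$. By definition $N^\pm$ vanishes on the diagonal and at the positions of the letters $\alpha^\pm$, and $N^-_{k+1,k}=0$ by \eqref{eq:dv}. Differentiating \eqref{eq:dg} gives
\begin{equation}\label{eq:d2g}
d^2g-[F,g]=gN^+-N^-g.
\end{equation}
The left side vanishes wherever $g$ does. In each off-diagonal block one of $N^\pm$ vanishes, and hence so does the other. The $(k+1,k)$ entry gives $bN^+_{k+1,k}=N^-_{k+1,k}a=0$. Therefore $N^\pm=0$ and $d^2g=[F,g]$.

Now $\alpha\mapsto A^\pm$ commutes with $d$, so $dF=0$ and $d^2A^\pm=[F,A^\pm]$. The derivation $d^2-[F,\cdot\,]$ vanishes on the entries of $g$ and $A^\pm$, and these generate $\A(T)$.
\end{proof}

\begin{Lemma}\label{lem:cap}
An elementary tangle with a vertical tangency is good.
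\end{Lemma}

\begin{proof}
In the absence of crossings, all definitions are invariant under a half turn of the $xy$-plane. So we may assume that an arc joins the points $k$ and $l=k+1$ of the left wall. Let $\tau\colon l\to k$ be this arc; it has degree $-1$. Identify the two ends of every other strand, and write $o$ for the set of these strands.

The disks are the half-disk inside $\tau$, one rectangle for each pair of strands in $o$, and, for each $i<k$ and $j>l$, one disk of sign $-1$ with boundary $\alpha^-_{ik}\tau^{-1}\alpha^-_{lj}\alpha^+_{ji}$. Write $A=A^-$. For $i<k$ and $j>l$ we get
\begin{equation}\label{eq:capA}
\begin{gathered}
A_{lk}=\tau,\qquad A_{li}=A_{jk}=0,\\
A_{ki}=-\sum_{m>l}\tau^{-1}A_{lm}A_{mi},\qquad A_{jl}=-\sum_{m<k}A_{jm}A_{mk}\tau^{-1}.
\end{gathered}
\end{equation}
The entries of $A_{oo}$ below the diagonal are the letters $\alpha^+$, and
\[ A^+=A_{oo}-C,\qquad\text{where } C=A_{ok}\tau^{-1}A_{lo}. \]

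All sums here are finite, so we may work before completion. In $\A(M^-)$, invert $\alpha_{lk}$, and divide by the ideal generated by the $\alpha_{li}$ with $i<k$, the $\alpha_{jk}$ with $j>l$, and their differentials. This ideal is preserved by $d$, because $d^2=[F,\cdot\,]$. By \eqref{eq:flat}, the relations imposed are exactly \eqref{eq:capA}. So $\alpha\mapsto A$ identifies the quotient with $\A(T)$. Thus $\A(T)$ has a derivation $d'$ with
\[ d'A+A^2+F=0,\qquad d'^2=[F,\cdot\,],\qquad d'F=0, \]
where $F$ is the curvature on the left wall.

By \eqref{eq:capA} we have $A_{lo}A_{ok}=0$, so $d'\tau=0$ and $C^2=0$. Moreover
\begin{align*}
d'A_{oo}&=-F-A_{oo}^2-A_{ok}A_{ko}-A_{ol}A_{lo},\\
d'C&=-(A_{oo}A_{ok}+A_{ol}\tau)\tau^{-1}A_{lo}-A_{ok}\tau^{-1}(A_{lo}A_{oo}+\tau A_{ko}).
\end{align*}
Subtracting gives $d'A^++(A^+)^2+F=0$. The diagonal of this equation shows that the curvatures at the two ends of a strand agree. Finally, $d'=d$ on paths and on all wall letters, so $d'=d$.
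\end{proof}

\subsection{Pushout}

Let a generic line $M$ cut $T$ into $T^L$ and $T^R$, and let $\ell$ and $r$ be their boundary morphisms at $M$. For now these are only known to be functors.

Let $\PP$ be the complete category of strings in $T$ that may also use all the letters $\alpha_{ij}$ of $M$. It contains $\A(T)$, $\A(T^L)$ and $\A(T^R)$. A functor on $\PP$ is the same as a pair of functors on $\A(T^L)$ and $\A(T^R)$ that agree on the objects over $M$. For each $i\ne j$, one of $\ell(\alpha_{ij})$ and $r(\alpha_{ij})$ is the letter $\alpha_{ij}$. Call the other one $X_{ij}$, and define a functor
\[ \Theta\colon\PP\to\PP,\qquad \Theta|_{\A(T)}=\id,\qquad\Theta(\alpha_{ij})=X_{ij}. \]
To form the pushout we must solve the equations $\alpha=X$, in which $X$ itself depends on $\alpha$.

\begin{Lemma}\label{lem:limit}
The powers $\Theta^m$ converge to a retraction $\Phi\colon\PP\to\A(T)$ with $\Phi\Theta=\Phi$. If $L$ and $R$ are its restrictions to $\A(T^L)$ and $\A(T^R)$, then the square in Theorem~\ref{thm:main} is a pushout of complete categories.
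\end{Lemma}

\begin{proof}
Let $\eta>0$ be a lower bound for the areas of disks in $T^L$ and $T^R$. By Lemma~\ref{lem:area}, each string in $X_{ij}$ has action at least $\act(\alpha_{ij})+\eta$. So $\Theta$ fixes each string that has no letter of $M$, and raises the action of every other string by at least $\eta$.

For a string $w$, the terms of $\Theta^m(w)$ that still contain a letter of $M$ therefore have action at least $\act(w)+m\eta$. For any $k$, they lie in $\F^k$ once $m$ is large. Hence $\Theta^m(w)$ converges to an element of $\A(T)$. Since $\Theta$ preserves the filtration, the same holds for every element of $\PP$.

The equation $\Phi\Theta=\Phi$ says that $L\ell=Rr$. A pair of functors that agree on $\A(M)$ is a functor $\psi$ on $\PP$ with $\psi\Theta=\psi$. Then $\psi=\lim\psi\Theta^m=\psi|_{\A(T)}\circ\Phi$. This factorization is unique because $\Phi$ is onto.
\end{proof}

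\begin{Lemma}\label{lem:trees}
For each letter $s$ of $T$ and each $i\in V$, the functor $\Phi$ takes the sums \eqref{eq:sums} of a half containing $s$ or $i$ to the corresponding sums for $T$.
\end{Lemma}

\begin{proof}
The preimage of $M$ in a disk of $T$ is a compact $1$-manifold immersed in a line. So it is a finite union of arcs, each embedded onto a segment between two points of $\Pi(T)$. Cutting along these arcs decomposes the disk into a tree of disks of $T^L$ and $T^R$, in which a letter $\alpha_{ij}$ of one piece is matched with a letter $\alpha_{ji}$ of the next. Conversely, any finite tree of this kind with no unmatched letter of $M$ glues to a disk of $T$. The sign $\varepsilon$ is the product of the signs of the pieces.

A marked letter or boundary point singles out a root in the given half. One application of $\Theta$ attaches a piece, in all possible ways, to each unmatched letter. So in the limit each finite rooted tree with no unmatched letter is counted exactly once.
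\end{proof}

\begin{Prop}\label{prop:glue}
If $T^L$ and $T^R$ are good, then $T$ is good, and $L$ and $R$ are morphisms.
\end{Prop}

\begin{proof}
Let $d_\PP$ be the derivation of $\PP$ that extends the differentials of the two halves, and put $\Delta=d\Phi-\Phi d_\PP$. This map preserves the filtration and satisfies
\[ \Delta(xy)=\Delta(x)\Phi(y)+(-1)^{|x|}\Phi(x)\Delta(y). \]
The string differential is local, so Lemma~\ref{lem:trees} shows that $\Delta$ vanishes on the generators of $\A(T)$, and hence on $\A(T)$.

Since the halves are good, $\ell$ and $r$ commute with the differentials. As $\Phi\ell=\Phi r$, we get $\Delta\ell=\Delta r$, that is, $\Delta(\alpha_{ij})=\Delta(X_{ij})$. So $\Delta\Theta$ and $\Delta$ agree on generators. They obey the same Leibniz rule, so they are equal. Therefore
\[ \Delta=\lim\Delta\Theta^m=\Delta\Phi=0. \]

Thus $L$ and $R$ commute with $d$. By Lemma~\ref{lem:trees} they preserve $F$ and the matrices of the outer walls, and their images generate $\A(T)$. All the identities of Theorem~\ref{thm:curved} therefore pass from the halves to $T$.
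\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
Cut $T$ into elementary tangles along generic lines, including the lines through the points of $V$, and let $V'$ be the set of all points over these lines and the walls. By Lemmas~\ref{lem:crossing} and~\ref{lem:cap} and Proposition~\ref{prop:glue}, $(T,V')$ is good. Since $\A(T,V)$ is a full subcategory of $\A(T,V')$, so is $(T,V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All four functors are now morphisms. Given morphisms out of $\A(T^L)$ and $\A(T^R)$ that agree on $\A(M)$, Lemma~\ref{lem:limit} provides a unique functor on $\A(T)$ through which they factor. It preserves $F$. It commutes with $d$ on the images of $L$ and $R$, and hence everywhere. The assertion about knots is Proposition~\ref{prop:compare}(1) below.
\end{proof}

\begin{Rem}
The morphisms of \cite{ng} are more general: they may include a gauge change of the target $Q$. Such a morphism is a morphism in our sense into the category whose objects are the pairs $(i,\theta_i)$, with $i$ an object of $Q$. So the universal property holds for these morphisms too.
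\end{Rem}

\subsection{Comparison with LSFT}

Our signs refer to the $x$-direction rather than to an orientation. We now convert them.

\begin{Prop}\label{prop:compare}\leavevmode
\begin{enumerate}
\item For a knot with one marked point, $\A(\Lambda)$ is isomorphic to $\A_{SFT}(\Lambda)$ by a map that multiplies each string by a sign.
\item A planar isotopy of $\Pi(T)$, fixed near the walls, changes $\A(T)$ only by a shift at interior marked points and by an isomorphism that multiplies strings by signs and commutes with the boundary morphisms.
\end{enumerate}
\end{Prop}

\begin{proof}
Call a vertical tangency a \emph{cap} if $x$ has a local maximum there, and a \emph{cup} otherwise. For a string $w$, let $\chi(w)$ be the product of a factor $-1$ for each passage through a cap and a factor $-1$ for each positive letter $u$. Then $w\mapsto\chi(w)w$ is an automorphism of the underlying category.

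The boundary of a disk turns through the upward direction once in total, so
\begin{multline*}
\#\{\text{corners in left quadrants}\}+\#\{\text{letters }\alpha^+\}\\
+\#\{\text{counterclockwise caps}\}-\#\{\text{clockwise cups}\}=1.
\end{multline*}
It follows that $\varepsilon(D)\chi(\partial D)=-\tilde\varepsilon(D)$, where $\tilde\varepsilon(D)$ has a factor $-1$ for each letter $\alpha^+$ and for each corner in a shaded quadrant. The shaded quadrants are the left and bottom ones if $u=q$, and the left and top ones if $u=p$. In both cases they are the two quadrants on one side of the overstrand.

The product $\chi(u)\chi(v)$ is $1$ if $u=q$ and $-1$ if $u=p$. So after conjugation by $\chi$, the formulas at every crossing are
\[ d_{SFT}\,q=-\sum\sigma\tilde\varepsilon(D)w,\qquad d_{SFT}\,p=\sum\sigma\tilde\varepsilon(D)w, \]
and $\delta$ inserts $\sigma qp$ on the overstrand and $-\sigma pq$ on the understrand. In $F$ and $A^\pm$, the sign $\varepsilon$ is replaced by $-\tilde\varepsilon$.

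Now orient $T$, and shift by integers $\mu_i$ that are odd exactly where $T$ points to the right. All paths acquire even degree, and $\sigma$ is replaced by $-\varepsilon'$ throughout. The substitution $(p,q)\mapsto(-p,-q)$ at one crossing moves the shading to the other side of the overstrand and has no other effect. So we may shade, say, the right side of the oriented overstrand everywhere.

The resulting formulas do not mention the vertical direction away from the walls. During a planar isotopy, the degree of a string changes only when the tangent at one of its ends becomes vertical, and this is compensated by changing $\mu$ by $\pm1$ there. The shift on $\partial T$ stays the same and can be undone. This proves (2).

For a knot with one marked point we have obtained the formulas of Section~\ref{subsec:lsft}, with the grading by rotation numbers. The shift can only replace $d$ by $-d$, and $w\mapsto(-1)^{|w|}w$ intertwines these. Finally, each disk has an even number of odd corners, so $\tilde\varepsilon$ is unchanged if we reverse the signs of all odd quadrants. This turns a side of each overstrand into a side of the understrand, so the two kinds of shading rule are interchangeable. This proves (1).
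\end{proof}

\subsection{A pushout of algebras for knots}

Let $\Lambda$ be a knot that meets $M$, and let $V$ be the set of points over $M$. For an oriented arc $e$ of $\Lambda$ between consecutive points $i,j\in V$, to \emph{adjoin $e$} to a curved dg category with objects $V$ means the following. Freely add an invertible arrow $s_e\colon i\to j$ of degree $|e|$ and an arrow $\beta_e\in\F^1\End(i)$ of degree $-1$, with
\begin{equation}\label{eq:beta}
ds_e=\beta_es_e,\qquad d\beta_e=\beta_e^2+F_i-s_eF_js_e^{-1}.
\end{equation}
Then $d^2s_e=[F,s_e]$. The same identity follows for $ds_e$ and so for $\beta_e$, and the result is a curved dg category.

Adjoin all arcs to $\A(M)$, the right arcs to $\A(\Lambda^L)$, and the left arcs to $\A(\Lambda^R)$. Let $\B^M$, $\B^L$ and $\B^R$ be the endomorphism algebras of the top point $1$ in these three categories.

\begin{Cor}\label{cor:knots}
There is a pushout square of complete curved DGAs over $\Z$
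\[\begin{tikzcd}
\B^M \arrow[r] \arrow[d] & \B^L \arrow[d] \\
\B^R \arrow[r] & \A_{SFT}(\Lambda).
\end{tikzcd}\]
\end{Cor}

\begin{proof}
Extend the four morphisms of Theorem~\ref{thm:main} by sending $s_e\mapsto e$ and $\beta_e\mapsto(de)e^{-1}$ if the target contains the arc $e$, and by fixing $s_e$ and $\beta_e$ otherwise. In a compatible pair of functors on the two halves, the values on the new generators of one half are prescribed by the other half and are subject to no further condition. So the extended square is a pushout of complete categories.

Choose products $\gamma_i\colon1\to i$ of the $s_e$. They give invertible arrows in all four categories. An algebra map $\End(1)\to Q$ then extends canonically to a functor into the category with objects $V$ and formal morphism groups $\gamma_i^{-1}Q\gamma_j$. Hence a compatible pair of morphisms on $\B^L$ and $\B^R$ factors through an algebra map on $\End_{\A(\Lambda)}(1)\cong\A_{SFT}(\Lambda)$. The images of $\B^L$ and $\B^R$ generate this algebra, so the map is unique and is a morphism.
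\end{proof}

To recover the theorem of \cite{wlodek}, take $\Lambda$ to be the resolution of a simple front, and let the $\gamma_i$ follow $\Lambda$ starting on the right. Here all sums are finite, and a disk of the right half has at most one side on $M$ \cite{wlodek}. So $\Phi=\Theta^2$, and the proofs work without completion. The algebra $\B^M$ is freely generated by the loop $t^{\pm1}$ and the conjugates of the $\alpha_{ij}$ and $\beta_e$ by the $\gamma_i$.

Now abelianize and reduce modulo $2$; both operations preserve pushouts. Equations \eqref{eq:flat} and \eqref{eq:beta} become \eqref{eq:wlodek}. The algebras $\B^M$, $\B^L$ and $\B^R$ become $\A^M_{SFT}[t^{\pm1}]$, $\A^L_{SFT}$ and $\A^R_{SFT}[t^{\pm1}]$. In the first and the last, $t$ does not occur in the differential of any other generator, and removing it from both leaves the pushout unchanged.

\section{Invariance}\label{sec:inv}

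In this section we prove Theorem~\ref{thm:inv} and Corollary~\ref{cor:ng}.

\subsection{A criterion for collapses}

A complete category with finitely many free generators is \emph{weighted} if each generator has a real weight, the invertible generators have weight $0$, and the filtration counts the generators of positive weight. Weights add in words. We write $\wt x\ge\lambda$ if every word in $x$ has weight at least $\lambda$. A linear map $f$ \emph{raises weight by $\lambda$} if $\wt f(w)\ge\wt w+\lambda$ for all words $w$. Elements whose weights tend to $+\infty$ tend to $0$.

An endofunctor $\varphi$ that fixes the objects is \emph{unipotent} if $\varphi-\id$ raises weight by some positive amount. Since a word of positive weight lies in $\F^1$, any degree-preserving assignment with this property on generators defines a unipotent functor. It has the unipotent inverse $\sum_{m\ge0}(\id-\varphi)^m$.

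\begin{Lemma}\label{lem:collapse}
Let $\pi\colon(\B,d',F')\to(\A,d,F)$ be a morphism of freely generated curved dg categories that is the identity on objects. Suppose that $\B$ is weighted, and that its generators are those of $\A$ together with pairs $U_k,Z_k$. Suppose that $\pi$ fixes the generators of $\A$ and kills the $U_k$, and that for some $0\le\rho<c$:
\begin{enumerate}
\item $\wt Z_k=\wt U_k+\rho$, these two weights have the same sign, and $\wt(d'U_k-Z_k)\ge\wt U_k+c$;
\item $\wt d'x\ge\wt x+c$ for each generator $x$ of $\A$, and $\wt F'\ge2c$.
\end{enumerate}
Then $\pi$ is a collapse. The isomorphism $\varphi$ can be taken to be unipotent, once the stabilizing pairs $U_k,W_k$ are identified with $U_k,Z_k$.
\end{Lemma}

\begin{proof}
By (1), the substitution $Z_k\mapsto d'U_k$ is unipotent, so we may use $W_k=d'U_k$ as generators in place of the $Z_k$. Then $\pi$ simply deletes the words that contain some $U_k$ or $W_k$. In particular, $d$ and $F$ also satisfy the bounds in (2).

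Let $d_0$ be the derivation that sends $U_k$ to $W_k$ and kills the other generators. Since $d'W_k=[F',U_k]$, the map $d'-d_0$ raises weight by $c$. Define $K$ on $\ker\pi$ by
\[ K(w_1W_kw_2)=(-1)^{|w_1|}w_1U_kw_2,\qquad K(w_1U_kw_2)=0, \]
where $w_1$ is a word of $\A$. Then $d_0K+Kd_0=\id$ on $\ker\pi$, and $K$ lowers weight by at most $\rho$.

We look for a gauge change $\theta$ and a morphism $\iota\colon\A\to\B_\theta$ that splits $\pi$. Consider pairs of a functor $\iota$ and a gauge change $\theta$ such that $\pi\iota=\id$, $\pi\theta=0$, $\wt\theta\ge c$, and $\iota$ minus the inclusion raises weight by $c-\rho$. The derivation $d_1=d'_\theta-d_0$ raises weight by $c$. The errors
\[ E=d'_\theta\,\iota-\iota\,d,\qquad G=F'_\theta-\iota(F) \]
take values in $\ker\pi$, and $E$ is a derivation along $\iota$. Say that the pair has \emph{order $\lambda$} if $E$ raises weight by $\lambda$ and $\wt G\ge\lambda+c$. The inclusion, with $\theta=0$, has order $c$.

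Suppose $(\iota,\theta)$ has order $\lambda\ge c$. The curvature identities in $\A$ and $\B_\theta$ give
\[ d_0E(x)=-d_1E(x)-E(dx)+[G,\iota x],\qquad d_0G=-d_1G-E(F). \]
So $d_0E$ raises weight by $\lambda+c$, and $\wt d_0G\ge\lambda+2c$. Put $\tilde\theta=\theta-KG$, and put $\tilde\iota(x)=\iota(x)-KE(x)$ on generators. Then $\tilde\iota-\iota$ raises weight by $\lambda-\rho$. For a generator $x$, the new errors are
\begin{align*}
\tilde E(x)&=Kd_0E(x)-d_1KE(x)-[KG,\tilde\iota x]-(\tilde\iota-\iota)(dx),\\
\tilde G&=Kd_0G-d_1KG+(KG)^2-(\tilde\iota-\iota)(F).
\end{align*}
Each term in the first line has weight at least $\wt x+\lambda+c-\rho$, and each term in the second has weight at least $\lambda+2c-\rho$. So the new pair has order $\lambda+(c-\rho)$.

Since $c>\rho$, the iteration converges to a pair with $E=0$ and $G=0$. Define $\varphi$ on the stabilization of $\A$ by
\[ \varphi|_\A=\iota,\qquad\varphi(U_k)=U_k,\qquad\varphi(W_k)=d'_\theta U_k=W_k+[\theta,U_k]. \]
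This is a morphism to $\B_\theta$. It is unipotent, hence an isomorphism, and $\pi\varphi$ is the projection.
\end{proof}

\subsection{Reduction to local moves}\label{subsec:moves}

A generic Legendrian isotopy changes $\Pi(T)$ by planar isotopy and finitely many Reidemeister II and III moves \cite{Chekanov}. Planar isotopy is covered by Proposition~\ref{prop:compare}(2).

We must also allow an interior marked point to slide along a path $s\colon i\to i'$. Work in the category that has both objects. After a shift at $i$ we have $|s|=0$. After the gauge change $\theta_i=-(ds)s^{-1}\in\F^1$ we have $ds=0$, and therefore $F_is=sF_{i'}$. Conjugation by $s$ is then an isomorphism between the categories for the two markings.

At the moment of a Reidemeister move, we may assume that the strands involved are not vertical, that the vertical line through the move is otherwise generic and contains no marked point, and that no other degeneracy occurs. Choose a thin slab around this line. Just before and just after the move, the tangles have the same categories outside the slab. By Theorem~\ref{thm:main}, a morphism between the categories of the two slabs that commutes with their boundary morphisms extends to the whole tangle. The extension fixes all paths and letters of the tangle outside the slab, and commutes with the outer boundary morphisms. We then restrict it to the original marking.

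The order of the strands by $z$ is constant across the thin slab. A string from one strand to another of larger $z$ must contain a positive letter. So the substitutions below, which respect the strands, automatically preserve the filtration.

\subsection{Reidemeister III}

Label the three strands $1,2,3$ from the top of the left wall. Let them cross in the order $(12),(13),(23)$ in the slab $S$, and in the reverse order in the slab $S'$. Write $u_{ij}$ and $v_{ji}$ for the letters at the crossing of $i<j$.

In each slab, let $g$ be the product of the three matrices from Lemma~\ref{lem:crossing}. By gluing, \eqref{eq:dg} holds for $g$. This matrix is block diagonal, with one upper triangular block of size three, and its diagonal entries are the strands. For a single crossing, \eqref{eq:dg} shows that $A^-$ and $gA^+g^{-1}$ agree below the diagonal. Suppressing paths along the strands, we find that $g_{12}=u_{12}$, $g_{23}=u_{23}$ and $A^-_{31}=v_{31}$ in both slabs, and that the other entries are
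\[
\begin{array}{c|ccc}
 & g_{13} & A^-_{21} & A^-_{32}\\ \hline
S & u_{13}+u_{12}u_{23} & v_{21} & v_{32}-v_{31}u_{12}\\
S' & u_{13} & v_{21}+u_{23}v_{31} & v_{32}.
\end{array}
\]
Let $\psi\colon\A(S)\to\A(S')$ be the invertible functor given by
\begin{equation}\label{eq:R3}
u_{13}\mapsto u_{13}-u_{12}u_{23},\qquad v_{21}\mapsto v_{21}+u_{23}v_{31},\qquad v_{32}\mapsto v_{32}+v_{31}u_{12},
\end{equation}
and fixing all paths and all other letters. It preserves $g$, the wall letters, and the $3\times3$ block of $A^-$.

These data determine the rest of $A^\pm$, because $gA^+-A^-g$ vanishes wherever $g$ does. Indeed, in an off-diagonal block one of $A^\pm$ consists of wall letters and determines the other. In the $3\times3$ block, the entries of $A^+$ above the diagonal are wall letters, and those below are found from the bottom row upward.

So $\psi$ preserves $A^\pm$, and hence $F$. By \eqref{eq:dg} and Theorem~\ref{thm:curved} it commutes with $d$ on the entries of $g$ and $A^\pm$, which generate. Thus $\psi$ is an isomorphism that commutes with the boundary morphisms, and it extends to an isomorphism for the whole tangle.

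\subsection{Reidemeister II}\label{subsec:R2}

Let $T'$ be the tangle with the two extra crossings, whose letters are $u_1,v_1,u_2,v_2$, and let $T$ be the tangle without them. The slab of $T$ has no special point. As before, we identify its category with $\A(M)$ along the strands.

For an elementary tangle with a crossing, define a functor to $\A(M)$ by sending the strands to identities, $u$ to $0$, $v$ to $\alpha_{k+1,k}$, and each wall letter from strand $i$ to strand $j$ to $\alpha_{ij}$. It sends $g$ to $1$ and, by \eqref{eq:crossA}, both $A^\pm$ to $\alpha$. By \eqref{eq:dg} and Theorem~\ref{thm:curved} it is a morphism. Gluing these morphisms for the two crossings and extending to the whole tangle, we obtain a morphism
\[ \pi\colon\A(T')\to\A(T). \]
It commutes with the boundary morphisms, fixes the paths and the letters of $T$, and kills $u_1$ and $u_2$.

\begin{Prop}\label{prop:R2}
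The morphism $\pi$ is a collapse.
\end{Prop}

\begin{proof}
As $T'$ approaches the moment of the move, the area $\rho$ of the small bigon tends to $0$. The areas of the other bounded regions, and the actions of all letters, stay bounded away from $0$. So we may choose $c>\rho$ such that every letter $s$ has $|\act(s)|>c$ and every disk other than the bigon has area at least $2c$. Give paths weight $0$, and give each letter the weight
\[ \wt s=\act(s)+c. \]
This makes $\A(T')$ weighted, and we estimate the terms of $d$.
\begin{itemize}
\item An insertion of $uv$ or $vu$ raises weight by $2c$.
\item A disk other than the bigon replaces a crossing letter by a string whose action is larger by at least $2c$. The number of letters drops by at most one, so the weight rises by at least $c$.
\item A term in the differential of a wall letter either consists of two wall letters or involves a disk other than the bigon. In both cases the weight rises by at least $c$.
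\end{itemize}
The boundary of every disk has weight at least $2c$, so the same is true of the curvature.

The corners of the bigon are $v_1$ and $v_2$. It therefore contributes $\pm v_2$ to $du_1$ and $\pm v_1$ to $du_2$, raising weight by exactly $\rho$, and it contributes to the differential of no other letter. Join the two strands to $V$ by fixed paths. Then Lemma~\ref{lem:collapse} applies with $(U_1,Z_1)=(u_1,\pm v_2)$ and $(U_2,Z_2)=(u_2,\pm v_1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:inv}.

\begin{proof}[Proof of Corollary~\ref{cor:ng}]
Use one marked point and Proposition~\ref{prop:compare}. We check that each step above is an equivalence in the sense of Section~\ref{subsec:lsft}.

Planar isotopy does not change $\A_{SFT}$. Changing the paths that join the letters to the base point multiplies the generators by powers of $t$, and sliding the base point adds a gauge change. The substitution \eqref{eq:R3} is a product of three elementary automorphisms, up to signs of generators. By Lemma~\ref{lem:collapse}, a Reidemeister II move is a stabilization, a unipotent automorphism $\varphi$ and a gauge change, again up to signs. One stabilizing pair consists of the two new $q$'s and the other of the two new $p$'s.

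It remains to factor $\varphi$. Order the generators, and let $\varphi_k$ be the unipotent automorphism that agrees with $\varphi$ on the first $k$ generators and fixes the others. Then $\varphi$ is the product of the unipotent automorphisms $\varphi_{k-1}^{-1}\varphi_k$, each of which adds terms of larger weight to a single generator. Such a map is elementary, because the $q$'s have negative weight:
\begin{itemize}
\item a word with no $p$'s and of weight greater than $\wt q$ cannot contain $q$;
\item a word with just one positive letter and of weight greater than $\wt p$ cannot contain $p$;
\item a word of weight greater than $\wt t=0$ lies in $\F^1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The homotopy pushout}

In general neither $\ell$ nor $r$ is a free extension. So it is natural to compare the pushout with the \emph{double mapping cylinder}, in which the matrices $\ell(\alpha)$ and $r(\alpha)$ are made isomorphic rather than equal.

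Take the disjoint union of $\A(T^L)$ and $\A(T^R)$. Freely add arrows $g_{ij}$ of degree $0$ from the left copy of $i$ to the right copy of $j$, for all points $i,j$ over $M$. The $g_{ii}$ are invertible, and for $i\neq j$ we regard $g_{ij}$ as a letter with the action of $\alpha_{ij}$. Set
\[ dg=g\,r(\alpha)-\ell(\alpha)\,g. \]
By the computation \eqref{eq:d2g}, this is a curved dg category. As in Section~\ref{subsec:moves}, $g_{ii}$ identifies the two copies of $i$ up to a gauge change. Let $\mathcal C$ be the full subcategory that omits the right copies.

\begin{Prop}\label{prop:cyl}
The morphism $\mathcal C\to\A(T)$ given by $L$, $R$ and $g\mapsto1$ is a collapse.
\end{Prop}

\begin{proof}
Regard the $g_{ii}$ as parts of the paths across $M$. Then $\mathcal C$ is freely generated by the generators of $\A(T)$ and the pairs $g_{ij},\alpha_{ij}$ with $i\ne j$. Use the weights of Section~\ref{subsec:R2}, with $c$ small enough for the letters and disks of both halves. One term of $dg_{ij}$ is $\pm\alpha_{ij}$. Every other term of $dg$ has two letters or involves a disk, and so raises weight by $c$. The remaining estimates are those of Proposition~\ref{prop:R2}, and Lemma~\ref{lem:collapse} applies with $\rho=0$.
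\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Half of the trefoil}

Let $T$ be the left half of the trefoil considered in \cite{wlodek}. It has endpoints $1,2,3,4$ and two arcs $a\colon1\to3$ and $b\colon2\to4$, with $a$ crossing once over $b$. Joining the two letters of the crossing directly to the wall gives $q\colon3\to2$ and $p\colon2\to3$. Here $|q|=0$ and $|a|=|b|=|p|=-1$. There are five disks, which give
\[ A^+=\begin{pmatrix}
0&aq&a&0\\
\alpha_{21}&0&p&b\\
\alpha_{31}&\alpha_{32}&0&-qb\\
\alpha_{41}&\alpha_{42}&\alpha_{43}&0
\end{pmatrix}. \]
The differential satisfies
\[ da=-aqp,\qquad db=pqb,\qquad dq=\alpha_{32}-qpq,\qquad dp=-\alpha_{21}a-b\alpha_{43}. \]
For instance, $F_1=-aq\alpha_{21}-a\alpha_{31}$ and $F_3=-\alpha_{31}a-\alpha_{32}p+qb\alpha_{43}$, and
\[ d^2a=a\alpha_{32}p-aq\alpha_{21}a-aqb\alpha_{43}=F_1a-aF_3. \]
Setting $a=t$ and $b=1$ and reducing modulo $2$, the upper triangle of $A^+$ gives the values of $\ell(\alpha^L_{ij})$ found in \cite{wlodek}.

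\subsection{Completion is necessary}\label{ex:nested}

Let $\Lambda$ be the link whose Lagrangian projection is a small figure eight inside the left lobe of a large one. Let $M$ pass through both left lobes. We work modulo $2$.

The left half consists of nested arcs $a\colon1\to4$ and $b\colon2\to3$. It imposes the relations
\[ \alpha_{14}=a,\quad\alpha_{23}=b,\quad\alpha_{13}=\alpha_{24}=0,\quad\alpha_{12}=a\alpha_{43}b^{-1},\quad\alpha_{34}=b^{-1}\alpha_{21}a. \]
Let $p\colon4\to1$ and $p'\colon3\to2$ be the left corners at the two crossings. The disks of the right half that meet $M$ have boundaries $\alpha_{14}p$, $\alpha_{23}p'$, and $\alpha_{1j}w_{jk}\alpha_{k4}p$ for $j,k\in\{2,3\}$. Here $w_{jk}$ is a single string that runs around the outside of the small right lobe.

The resulting relations eliminate all the letters of $M$ except two, which satisfy
\[ \alpha_{21}=w_{23}b^{-1}\,\alpha_{21}\,ap,\qquad\alpha_{43}=pa\,\alpha_{43}\,b^{-1}w_{23}. \]
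Since $p\in\F^1$, these equations force $\alpha_{21}=\alpha_{43}=0$ in a complete category, and in particular in $\A(\Lambda)\otimes\Z_2$. In the pushout of the uncompleted categories, $\alpha_{21}$ is not zero: both equations hold if we send $\alpha_{21}$, $\alpha_{43}$ and every string of $\Lambda$ to $1\in\Z_2$. So Theorem~\ref{thm:main} fails without completion, even though every disk count for this link is finite.

\begin{thebibliography}{99}

\bibitem{abs}
Byung Hee An, Youngjin Bae, and Tao Su.
Augmentations and ruling polynomials for Legendrian graphs.
arXiv:1911.11563, 2019.

\bibitem{Chekanov}
Yuri Chekanov.
Differential algebra of Legendrian links.
\emph{Inventiones mathematicae}, 150(3):441--483, 2002.

\bibitem{chen}
Zhenyi Chen.
$A_\infty$ Sabloff duality via the LSFT algebra.
arXiv:2410.20523, 2024.

\bibitem{egh}
Yakov Eliashberg, Alexander Givental, and Helmut Hofer.
Introduction to Symplectic Field Theory.
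In \emph{GAFA 2000 Special Volume, Part II}, pages 560--673, 2000.

\bibitem{henry}
Michael B. Henry.
Connections between Floer-type invariants and Morse-type invariants of Legendrian knots.
\emph{Pacific Journal of Mathematics}, 249(1):77--133, 2011.

\bibitem{kalman}
Tam\'as K\'alm\'an.
Braid-positive Legendrian links.
\emph{International Mathematics Research Notices}, 2006.

\bibitem{ngres}
Lenhard Ng.
Computable Legendrian invariants.
\emph{Topology}, 42(1):55--82, 2003.

\bibitem{ng}
Lenhard Ng.
Rational symplectic field theory for Legendrian knots.
\emph{Inventiones mathematicae}, 182(3):451--512, 2010.

\bibitem{nglinfty}
Lenhard Ng.
An $L_\infty$ structure for Legendrian contact homology.
arXiv:2311.14614, 2023.

\bibitem{sivek}
Steven Sivek.
A bordered Chekanov--Eliashberg algebra.
\emph{Journal of Topology}, 4(1):73--104, 2011.

\bibitem{su}
Tao Su.
Ruling polynomials and augmentations for Legendrian tangles.
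arXiv:1707.04948, 2017.

\bibitem{wlodek}
Maciej Wlodek.
Bordered Legendrian Rational Symplectic Field Theory.
arXiv:2509.07921, 2025.

\end{thebibliography}

\end{document}
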